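\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HC}{\mathcal{C}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\SFMod}[1]{\mathsf{SFMod}_{#1}}
\newcommand{\Restr}{\textsl{Restr}}
\newcommand{\Extn}{\textsl{Extn}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{An Elementary Proof of the\\ Second Adjoint Theorem for $\SL(2,\R)$}
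\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of Crisp and Higson's second adjoint theorem for tempered representations of $\SL(2,\R)$. Fourier inversion in the plane and the mean value theorem take the place of $c$-functions, the Plancherel density and wave packets.
\end{abstract}

\section{Introduction}

For reductive $p$-adic groups, Bernstein discovered that parabolic induction, whose left adjoint is given by Frobenius reciprocity, also has a right adjoint: parabolic restriction along the opposite subgroup \cite{Bernstein}. Crisp and Higson \cite{CH} found a counterpart for the tempered representations of $G=\SL(2,\R)$, understood as smooth Fr\'echet modules over Harish-Chandra's Schwartz algebra $\HC(G)$. This note gives a simpler proof of their result.

Let $L\subseteq G$ be the diagonal subgroup, and let $P_+=LN_+$ and $P_-=LN_-$ be the upper and lower triangular subgroups.

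\begin{theorem*}
Parabolic induction
\[
\Ind_{P_+}^G\colon \SFMod{\HC(L)}\longrightarrow\SFMod{\HC(G)}
\]
has the tempered restriction functor $\Res^G_{P_+}$ as a left adjoint, and the tempered restriction functor $\Res^G_{P_-}$ as a right adjoint.
\end{theorem*}

The precise statements are Theorems~\ref{thm-frobenius} and~\ref{thm-second}. No admissibility is assumed. The adjunctions are the ones specified in \cite{CH}: the counit of the first comes from the closed Bruhat cell, and the unit of the second from the open cell.

The difficulty lies in the counit of the second adjunction. As in \cite{CH}, it will be a matrix coefficient
\[
h\otimes k\longmapsto\bigl[\,g\mapsto\langle Ih,gk\rangle\,\bigr],
\]
where $I$ is a right inverse of the standard intertwining integral. One has to construct $I$, and to prove that these matrix coefficients belong to $\HC(G)$. Crisp and Higson construct $I$ one $K$-type at a time, from the formula for the $c$-function as a quotient of $\Gamma$-functions. They then combine Harish-Chandra's wave packet theorem with the Plancherel density and with a symmetry argument involving normalized intertwining operators.

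We shall use none of this. The space $G/N_+$ is the punctured plane, and two observations about the plane are enough.
\begin{enumerate}[(1)]
\item The leading term at infinity of $\langle h,gk\rangle$ is the product of an integral of $h$ and an integral of $k$, each over a line through the origin. If all such integrals of $h$ vanish, then the matrix coefficient lies in $\HC(G)$.
\item The operator $I$ is given by a single integral, and the integrals of $Ih$ over the lines that miss the origin reproduce $h$. When $h$ has compact support they vanish for lines near the origin, and hence for lines through it. So (1) applies to $Ih$.
\end{enumerate}
These are proved in Section~\ref{sec-fourier}. The other sections set up the functors and check the adjunctions. No result of \cite{CH} is assumed. From harmonic analysis on $G$ we take only the basic properties of $\HC(G)$ listed in Section~\ref{sec-categories}, which are needed to define the categories and functors.

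The framework, and the shape of the counit, are due to Crisp and Higson; the latter parallels a $p$-adic formula of Bezrukavnikov and Kazhdan \cite{BK}. Our formula for $I$ is a rearrangement of the classical inversion of the Radon transform through the Fourier transform \cite[Chapter I]{Helgason}. The use of the Fourier transform of the plane as an intertwining operator is also classical \cite{GGP}. Clare \cite{Clare} developed it for Hilbert modules, and Wang \cite{Wang} inverted the intertwining integral on $K$-finite functions subject to support conditions. The rescaling behind (1) is the one familiar from Langlands' limit formula for matrix coefficients \cite[Section 5.3]{Wallach}. Our contribution is to notice that (1) and (2) fit together, so that spectral theory can be left out.

Yom Din \cite{YomDin} has proved second adjointness for all real reductive groups, using the nondegeneracy of Casselman's pairing, but for admissible tempered representations only. His theorem does not contain the one above. We make no claim here about groups other than $\SL(2,\R)$.

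\section{Categories of tempered representations}
\label{sec-categories}

Identify $L$ with $\R^\times$ through $\ell_s=\diag(s,s^{-1})$, and give it the measure $d^\times s=ds/|s|$. The algebra $\HC(L)$ consists of the functions $f$ for which $t\mapsto f(\pm e^t)$ are Schwartz functions on $\R$.

Let $e_1,e_2$ be the standard basis of $\R^2$, let $K=\mathrm{SO}(2)$ have total mass one, and let $\|g\|=\|g^{-1}\|$ be the operator norm of $g\in G$. Put
\[
\sigma(g)=1+\log\|g\|,\qquad \Xi(g)=\int_K|g\kappa e_1|^{-1}\,d\kappa .
\]
Both functions are $K$-bi-invariant, hence invariant under inversion, and plainly
\begin{equation}\label{eq-Xi}
\Xi(g)\ge\|g\|^{-1}.
\end{equation}
The space $\HC(G)$ consists of the smooth functions $f$ such that $\Xi^{-1}\sigma^p\,|\xi f\xi'|$ is bounded for all $p\geq 0$ and all $\xi,\xi'$ in the enveloping algebra of $\mathfrak g$, acting on the left and the right. The suprema define its topology.

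Throughout this section $H$ is $G$ or $L$. A representation of $H$ on a Fr\'echet space $V$ is \emph{smooth} if passing to orbit maps gives a continuous map $V\to C^\infty(H,V)$. We shall use the following standard facts \cite[Sections 4.5 and 7.1]{Wallach}:
\begin{itemize}
\item $\HC(H)$ is a Fr\'echet algebra under convolution, $C_c^\infty(H)$ is dense in it, and left and right translation are smooth representations on it;
\item $\int_G\Xi^2\sigma^{-d}\,dg<\infty$ for some $d$.
\end{itemize}

The symbol $\otimes$ denotes the completed projective tensor product. We write $W\otimes_HV$ for the quotient of $W\otimes V$ by the closed span of the elements $wf\otimes v-w\otimes fv$ with $f\in\HC(H)$. Recall that $C^\infty_Q(M)\otimes V=C^\infty_Q(M,V)$, where the subscript indicates support in a compact subset $Q$ of a manifold $M$ \cite[Chapters 44 and 50]{Treves}.

\begin{definition}
An \emph{$\SF$-module} over $\HC(H)$ is a Fr\'echet space $V$ with a continuous action of $\HC(H)$ such that multiplication $\HC(H)\otimes_HV\to V$ is an isomorphism. With the continuous module maps, these form the category $\SFMod{\HC(H)}$.
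\end{definition}

Such a $V$ is a quotient of $\HC(H)\otimes V$. So it inherits, from left translation on the first factor, a smooth representation of $H$ whose integrated form is the given action of $C_c^\infty(H)$. When $H=L$ it inherits \emph{polynomial growth} as well: for each continuous seminorm $q$ there are a continuous seminorm $q'$ and an integer $m$ with
\begin{equation}\label{eq-growth}
q(\ell_sv)\le(1+|\log|s||)^m\,q'(v).
\end{equation}
The group action is recovered from the dense subalgebra $C_c^\infty(H)$ by approximate identities. Hence a continuous map is a module map exactly when it is $H$-equivariant, and a continuous bilinear map is balanced over $\HC(H)$ exactly when it is balanced over $H$.

The next lemma is a standard averaging device; compare \cite[Section 2]{CH}.

\begin{lemma}\label{lem-average}
Let $V$ and $Z$ be Fr\'echet spaces.
\begin{enumerate}[\rm (a)]
\item If a continuous linear map $T\colon C_c^\infty(H,V)\to Z$ is invariant under right \textup(or left\textup) translations, then $T\Psi=\lambda(\int_H\Psi)$ for a continuous linear map $\lambda\colon V\to Z$.
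\item If $V$ is a smooth representation, then every separately continuous, $H$-balanced bilinear map $b\colon C_c^\infty(H)\times V\to Z$ has the form $b(f,v)=\lambda(fv)$, with $\lambda$ continuous and linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u\in C_c^\infty(H)$ with integral $1$. The function $\Psi$ is the integral, over $\gamma$ in a compact set, of the functions $g\mapsto u(g\gamma^{-1})\Psi(g)$. Their right translates $g\mapsto u(g)\Psi(g\gamma)$ integrate to $u\otimes\int_H\Psi$. This proves (a), with $\lambda(v)=T(u\otimes v)$; the left-invariant case follows by inversion.

For (b), extend $b$ to a linear map on $C_c^\infty(H,V)$, and let $T\Psi$ be its value on $g\mapsto g^{-1}\Psi(g)$. Since $b$ is balanced, $T$ is right-invariant. Apply (a) to $\Psi(g)=f(g)\,gv$.
\end{proof}

\begin{lemma}\label{lem-SF}
If the integrated form of a smooth representation $V$ extends to a continuous action of $\HC(H)$, then $V$ is an $\SF$-module.
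\end{lemma}

\begin{proof}
Lemma~\ref{lem-average}(b) gives a continuous map $\lambda\colon V\to\HC(H)\otimes_HV$ with $\lambda(fv)=f\otimes v$ for $f\in C_c^\infty(H)$. By density it is inverse to multiplication.
\end{proof}

\section{Parabolic induction and restriction in the plane}
\label{sec-parabolic}

Let $X=\R^2\setminus\{0\}$. For $x,y\in X$, and functions $h,k$ on $X$, write
\begin{gather*}
\omega(x,y)=x_1y_2-x_2y_1,\qquad \langle h,k\rangle=\int_Xh(x)k(x)\,dx,\\
(gh)(x)=h(g^{-1}x),\qquad (D_sh)(x)=|s|^{-1}h(x/s)\qquad(g\in G,\ s\in\R^\times).
\end{gather*}
The bilinear pairing is $G$-invariant, and the transpose of $D_s$ is $D_{1/s}$. We give $N_\pm\cong\R$ Lebesgue measure, and choose Haar measure on $G$ so as to induce Lebesgue measure on $G/N_+\cong Ge_1=X$.

\begin{definition}
$\HC(X)$ is the Fr\'echet space of functions $h$ on $X$ for which $(t,\theta)\mapsto e^th(e^t\theta)$ is a Schwartz function on $\R\times S^1$.
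\end{definition}

With $\sigma(x)=1+|\log|x||$, an equivalent system of seminorms is
\[
\sup_{x\in X}\,|x|^{1+|\beta|}\,\sigma(x)^p\,|\partial^\beta h(x)|.
\]
For these, $G$ acts by locally uniformly bounded operators, and linear vector fields act continuously. So $\HC(X)$ is a smooth representation of $G$, by Taylor's formula.

The three Harish-Chandra bimodules that concern us are copies of $\HC(X)$, with the actions below. The factor $|s|^{-1}$ in $D_s$ is the usual normalization by the modular character.
\[
\begin{array}{llll}
E=\HC(G/N_+), & gN_+\leftrightarrow ge_1, & g\cdot h=gh, & h\cdot\ell_s=D_sh;\\[2pt]
E_+=\HC(N_+\backslash G), & N_+g\leftrightarrow g^{-1}e_1, & k\cdot g=g^{-1}k, & \ell_s\cdot k=D_{1/s}k;\\[2pt]
E_-=\HC(N_-\backslash G), & N_-g\leftrightarrow g^{-1}e_2, & k\cdot g=g^{-1}k, & \ell_s\cdot k=D_sk.
\end{array}
\]
In \cite[Section 4]{CH} these spaces are defined by the weights $|x|\sigma(x)^p$ and derivatives along $\mathfrak g\oplus\mathfrak l$. The definitions agree, because $\mathfrak g\oplus\mathfrak l$ supplies all the linear vector fields, among them $\partial_\theta$ and $r\partial_r$.

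\begin{lemma}
Each of $E$, $E_+$ and $E_-$ is an $\SF$-module over both $\HC(G)$ and $\HC(L)$.
\end{lemma}

\begin{proof}
It suffices to treat $E$. The function $\Phi(\theta,s)=|s|h(s\theta)$ identifies $E$, equivariantly for $L$, with the direct summand
\begin{equation}\label{eq-summand}
\bigl\{\,\Phi\in C^\infty(S^1)\otimes\HC(L):\Phi(-\theta,-s)=\Phi(\theta,s)\,\bigr\}.
\end{equation}
This settles the case of $L$. For $G$ we use the usual convolution estimate. Suppose that $|f|\le\Xi\sigma^{-p-d}$ and $|h(x)|\le|x|^{-1}\sigma(x)^{-p}$. Since $\sigma(x)\le\sigma(g)\sigma(g^{-1}x)$,
\[
\sigma(x)^p\!\int_G|f(g)h(g^{-1}x)|\,dg\le\int_G\frac{\Xi(g)\sigma(g)^{-d}}{|g^{-1}x|}\,dg=\frac1{|x|}\int_G\Xi^2\sigma^{-d}\,dg,
\]
where in the last step we replaced $g$ by $\kappa g$ and averaged over $K$. The derivatives of $fh$ along $\mathfrak g$ fall on $f$, and those along $\mathfrak l$ fall on $h$. So $\HC(G)$ acts continuously, and Lemma~\ref{lem-SF} applies.
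\end{proof}

\begin{definition}
For $\SF$-modules $Y$ over $\HC(L)$ and $V$ over $\HC(G)$,
\[
\Ind_{P_+}^GY=E\otimes_LY\qquad\text{and}\qquad\Res^G_{P_\pm}V=E_\pm\otimes_GV.
\]
\end{definition}

These are $\SF$-modules by the lemma and associativity of the tensor product. The induced module has its customary description.

\begin{lemma}\label{lem-ind}
Let $\ind Y$ be the space of smooth functions $\phi\colon X\to Y$ with $\phi(sx)=|s|^{-1}\ell_s^{-1}\phi(x)$. There is a natural $G$-isomorphism $E\otimes_LY\to\ind Y$,
\[
h\otimes y\longmapsto\Bigl[\,x\mapsto\int_L|s|\,h(sx)\,\ell_sy\,d^\times s\Bigr].
\]
\end{lemma}

\begin{proof}
Tensor \eqref{eq-summand} with $Y$ and use $\HC(L)\otimes_LY=Y$. The result is the space of $\phi\in C^\infty(S^1,Y)$ with $\phi(-\theta)=\ell_{-1}\phi(\theta)$. This is $\ind Y$, restricted to the circle, and the identification is the displayed map.
\end{proof}

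The following lemma lets us define maps on test functions alone.

\begin{lemma}\label{lem-extend}
Let $M$ be $L$ or $X$, with $\ell_s$ acting on functions by translation or by $D_s$, respectively. Every continuous $L$-equivariant linear map $T$ from $C_c^\infty(M)$ to an $\SF$-module over $\HC(L)$ extends continuously to $\HC(M)$.
\end{lemma}

\begin{proof}
In logarithmic coordinates $\HC(M)$ is the Schwartz space of $\R\times\{\pm1\}$ or of $\R\times S^1$, and $\ell_{e^n}$ acts as translation $\tau_n$ by $n$. Choose $\chi\in C_c^\infty(\R)$ with $\sum_{n\in\Z}\tau_n\chi=1$. A test function $h$ is the finite sum $\sum_n\tau_n(\chi\,\tau_{-n}h)$, so \eqref{eq-growth} gives
\[
q(Th)\le\sum_n(1+|n|)^m\,q'\bigl(T(\chi\,\tau_{-n}h)\bigr).
\]
The functions $\chi\,\tau_{-n}h$ are supported in a fixed compact set. Each of their $C^j$-norms is at most $(1+|n|)^{-m-2}$ times a Schwartz seminorm of $h$. Hence $q(Th)$ is bounded by a Schwartz seminorm of $h$.
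\end{proof}

\section{Frobenius reciprocity}
\label{sec-frobenius}

The first adjunction is formal. Define
\[
\Restr\colon E_+\otimes_GE\longrightarrow\HC(L),\qquad \Restr(k\otimes h)(s)=|s|\int_Xk(x)h(sx)\,dx.
\]
In logarithmic polar coordinates this is a convolution of Schwartz functions, so it is a continuous bimodule map. It is the restriction to the closed cell that appears in \cite[Section 5]{CH}. Indeed if $k$ and $h$ come from $f_1,f_2\in C_c^\infty(G)$ by integration over the cosets of $N_+$, then the right-hand side equals $|s|\int_{N_+}(f_1*f_2)(\ell_sn)\,dn$.

\begin{theorem}[Frobenius reciprocity]\label{thm-frobenius}
The map $\Restr$ is the counit of an adjunction in which $\Res^G_{P_+}$ is left adjoint to $\Ind^G_{P_+}$.
\end{theorem}

\begin{proof}
A morphism $E_+\otimes_GV\to Y$ is a continuous bilinear map $b\colon E_+\times V\to Y$ that is $G$-balanced and $L$-equivariant. By Lemma~\ref{lem-ind}, the map of this kind that $\Restr$ associates to a morphism $T\colon V\to\ind Y$ is
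\[
b_T(k,v)=\int_Xk(x)\,(Tv)(x)\,dx
\]
(the integral converges by \eqref{eq-growth}). We must show that $T\mapsto b_T$ is bijective. It is evidently injective.

Let $b$ be given. For $f\in C_c^\infty(G)$ define $k_f\in E_+$ by $k_f(g^{-1}e_1)=\int_{N_+}f(ng)\,dn$. The functions $k_f$ fill out $C_c^\infty(X)$. By Lemma~\ref{lem-average}(b) there is a continuous $\lambda\colon V\to Y$ with $b(k_f,v)=\lambda(fv)$. Left translation of $f$ by $N_+$ does not change $k_f$, and the vectors $fv$ are dense in $V$, so $\lambda$ is $N_+$-invariant. Therefore
\[
(Tv)(ge_1)=\lambda(g^{-1}v)
\]
defines a continuous $G$-map $T\colon V\to C^\infty(X,Y)$, and
\[
b(k_f,v)=\int_Gf(g^{-1})\,\lambda(g^{-1}v)\,dg=\int_Xk_f(x)\,(Tv)(x)\,dx.
\]
The identity $b(D_{1/s}k,v)=\ell_sb(k,v)$ now says that $D_s(Tv)=\ell_s\circ Tv$, which means that $Tv\in\ind Y$. Finally $b=b_T$ by density.
\end{proof}

\section{The second adjoint theorem}
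\label{sec-second}

We turn to the unit of the second adjunction. In the plane, the open cell appears as
\[
\Omega=\{\,(y,x)\in X\times X:\omega(x,y)\ne0\,\}.
\]
The map $(g,s)\mapsto(ge_2,sge_1)$ is a diffeomorphism $G\times L\to\Omega$. It carries left translation to the diagonal action of $G$, and the coordinate $s$ to $\omega(x,y)$. So for $F\in C_c^\infty(\Omega)$ we may define $F^\flat\in C_c^\infty(L)$ by
\begin{equation}\label{eq-flat}
\int_GF(gy,gx)\,dg=\frac{F^\flat(s)}{|s|},\qquad s=\omega(x,y)\neq 0.
\end{equation}
The map $F\mapsto F^\flat$ has an obvious continuous linear section. It turns the action of $D_t$ in either variable into translation by $\ell_t$.

Regard $F$ as an element of $E_-\otimes E$, and let $[F]$ be its class in $E_-\otimes_GE$. This class is unchanged by the diagonal action of $G$, so by Lemma~\ref{lem-average}(a) it depends only on $F^\flat$. Lemma~\ref{lem-extend} then shows that there is a unique continuous bimodule map
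\[
\Extn\colon\HC(L)\longrightarrow E_-\otimes_GE\qquad\text{with}\qquad\Extn(F^\flat)=[F].
\]

\begin{theorem}[Second Adjoint Theorem]\label{thm-second}
The map $\Extn$ is the unit of an adjunction in which $\Ind^G_{P_+}$ is left adjoint to $\Res^G_{P_-}$.
\end{theorem}

\begin{remark}
Our $\Extn$ is the extension by zero of \cite[Section 6]{CH}. To see this, take $f_0\in C_c^\infty(N_-LN_+)$, and $u\in C_c^\infty(G)$ with integral $1$. The map defined there sends the function $f(s)=|s|\iint f_0(n_-\ell_sn_+)\,dn_-\,dn_+$ to the class of
\[
F(g_1^{-1}e_2,g_2e_1)=\iint u(n_-g_1)\,f_0(n_-g_1g_2n_+)\,dn_-\,dn_+.
\]
This $F$ lies in $C_c^\infty(\Omega)$, because $\omega(g_2e_1,g_1^{-1}e_2)$ is the upper left entry of $g_1g_2$. Putting $g_1=g^{-1}$, $g_2=g\ell_s$ and integrating over $g$ gives $F^\flat=f$. So the two continuous maps agree on $C_c^\infty(L)$.
\end{remark}

\section{Proof of the second adjoint theorem}
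\label{sec-proof}

Let $\HC_0(X)\subseteq\HC(X)$ consist of the functions $h$ with
\[
\int_\R h(tz)\,dt=0\qquad\text{for all }z\in X.
\]
The integrals converge because $|t|^{-1}(1+|\log|t||)^{-2}$ is integrable on $\R$, and $\HC_0(X)$ is a closed $G$-invariant subspace. Here are the two observations of the introduction in precise form. Their proofs occupy the last section.

\begin{proposition}\label{prop-coeff}
The matrix coefficients $g\mapsto\langle h,gk\rangle$ define a continuous bilinear map $\HC_0(X)\times\HC(X)\to\HC(G)$.
\end{proposition}

\begin{proposition}\label{prop-I}
There is a continuous linear map $I\colon\HC(X)\to\HC_0(X)$ such that:
\begin{enumerate}[\rm (a)]
\item $Ig=gI$ and $ID_s=D_{1/s}I$;
\item $\langle Ih,k\rangle=\langle h,D_{-1}Ik\rangle$;
\item if $h\in C_c^\infty(X)$, $\omega(z,y_0)=1$ and $s\ne0$, then
\[
\int_\R Ih(sy_0+tz)\,dt=(D_sh)(z).
\]
\end{enumerate}
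\end{proposition}

For $s=1$ and $(z,y_0)=(ge_1,ge_2)$, the left side of (c) is the standard intertwining integral $\int_{N_+}Ih(gne_2)\,dn$.

\begin{proof}[Proof of Theorem~\ref{thm-second}]
By the two propositions, the formula
\[
B(h\otimes k)(g)=\langle Ih,gk\rangle
\]
defines a continuous map $E\otimes E_-\to\HC(G)$. By (a) it is $L$-balanced, and equivariant for the left and right actions of $G$. So it is a bimodule map $B\colon E\otimes_LE_-\to\HC(G)$. The maps $\Extn$ and $B$ are the unit and counit of an adjunction provided that the triangle identities hold \cite[Section IV.1]{MacLane}. After the identifications $\HC(G)\otimes_GE=E$ and $E_-\otimes_G\HC(G)=E_-$, these read
\[
(B\otimes1)\bigl(h\otimes\Extn f\bigr)=h\cdot f\qquad\text{and}\qquad(1\otimes B)\bigl(\Extn f\otimes k\bigr)=f\cdot k.
\]
By continuity we may take $h,k\in C_c^\infty(X)$. We may also take $f=F^\flat$ with $F(y,x)=k_1(y)h_1(x)$, since products of this form span a dense subspace of $C_c^\infty(\Omega)$. Then $\Extn f=k_1\otimes h_1$.

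Fix $z\in X$, and choose $y_0$ with $\omega(z,y_0)=1$. In the coordinates $y=sy_0+tz$ we have $\omega(z,y)=s$ and $dy=ds\,dt$. So \eqref{eq-flat} and (c) give
\begin{align*}
\bigl(B(h\otimes k_1)\cdot h_1\bigr)(z)
&=\int_XIh(y)\int_GF(g^{-1}y,g^{-1}z)\,dg\,dy\\
&=\int_XIh(y)\,\frac{f(\omega(z,y))}{|\omega(z,y)|}\,dy
=\int_Lf(s)\,(D_sh)(z)\,d^\times s .
\end{align*}
Fubini's theorem applies because the inner integral of $|F|$ is bounded and supported in a strip, over which $Ih\in\HC(X)$ is integrable. This is the first identity.

For the second, (a) and (b) give $B(h_1\otimes k)(g)=\int_Xh_1(gx)\,Ik(-x)\,dx$. Hence
\begin{align*}
\bigl(k_1\cdot B(h_1\otimes k)\bigr)(z)
&=\int_XIk(-x)\int_GF(gz,gx)\,dg\,dx\\
&=\int_XIk(-x)\,\frac{f(\omega(x,z))}{|\omega(x,z)|}\,dx.
\end{align*}
The substitution $y=-x$ turns this into the previous integral, with $k$ in place of $h$. Its value is $(f\cdot k)(z)$.
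\end{proof}

\section{Matrix coefficients and Fourier transforms}
\label{sec-fourier}

It remains to prove the two propositions. The first rests on one estimate. Fix an integer $p\ge2$ and put
\[
w(r)=\frac1{|r|\,(p+|\log|r||)^{p}},\qquad
\nu(h)=\sup_{x\in X}\frac{|h(x)|+|x|\,|\nabla h(x)|}{w(|x|)}.
\]
The weight $w$ is integrable on $\R$, and the constant $p$ inside the parentheses makes it a decreasing function of $|r|$. The seminorm $\nu$ is continuous on $\HC(X)$ and $K$-invariant.

\begin{lemma}\label{lem-asymptotic}
If $h,k\in\HC(X)$ and $a=\diag(\alpha,\alpha^{-1})$ with $\alpha\ge1$, then
\[
\Bigl|\,\alpha\,\langle h,ak\rangle-\int_\R h(u,0)\,du\int_\R k(0,v)\,dv\,\Bigr|\le C_p\,\frac{\nu(h)\,\nu(k)}{(1+\log\alpha)^{p-1}} .
\]
\end{lemma}

\begin{proof}
We may assume that $\nu(h),\nu(k)\leq 1$. Rescaling the second variable shows that the quantity to be estimated is the integral over $\R^2$ of
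\[
\Delta(u,v)=h(u,v/\alpha)\,k(u/\alpha,v)-h(u,0)\,k(0,v).
\]
As $w$ is decreasing, $|h|\le w(u)$ and $|\nabla h|\le w(u)/|u|$ along the whole vertical line through $(u,0)$. Likewise $|k|\le w(v)$ and $|\nabla k|\le w(v)/|v|$ along the horizontal line through $(0,v)$. The triangle inequality and the mean value theorem give, respectively,
\[
|\Delta|\le2\,w(u)w(v)\qquad\text{and}\qquad|\Delta|\le\frac1\alpha\Bigl(\frac{|v|}{|u|}+\frac{|u|}{|v|}\Bigr)w(u)w(v).
\]
Where $|u|$ and $|v|$ both lie in $[\alpha^{-1/4},\alpha^{1/4}]$, use the second bound. This region contributes $O(\alpha^{-1/2})$. Elsewhere use the first bound. The integral of $w$ over $|\log|r||>T$ is $4(p+T)^{1-p}/(p-1)$, so the contribution is $O((1+\log\alpha)^{1-p})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-coeff}]
Write $g=\kappa_1a\kappa_2$ with $\kappa_1,\kappa_2\in K$ and $\alpha=\|g\|$, and apply the lemma to $\kappa_1^{-1}h$ and $\kappa_2k$. Since $\kappa_1^{-1}h\in\HC_0(X)$, the product of line integrals vanishes. By \eqref{eq-Xi},
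\[
|\langle h,gk\rangle|\le C_p\,\nu(h)\,\nu(k)\,\Xi(g)\,\sigma(g)^{1-p},
\]
and $p$ is arbitrary. Left and right derivatives of the matrix coefficient are obtained by letting $\mathfrak g$ act on $h$ and $k$. This action is continuous and preserves the closed invariant subspace $\HC_0(X)$, so the derivatives satisfy estimates of the same form.
\end{proof}

For the second proposition we use the symplectic Fourier transform. For $h\in C_c^\infty(X)$ this is the Schwartz function $\hat h$ on $\R^2$ given, together with its inversion formula, by
\[
\hat h(x)=\int_{\R^2}h(y)\,e^{2\pi i\,\omega(x,y)}\,dy,\qquad h(z)=\int_{\R^2}\hat h(x)\,e^{2\pi i\,\omega(z,x)}\,dx.
\]

\begin{proof}[Proof of Proposition~\ref{prop-I}]
For $h\in C_c^\infty(X)$ define a smooth function on $X$ by
\[
Ih(x)=\int_\R\hat h(sx)\,e^{2\pi is}\,|s|\,ds.
\]
The relations in (a) hold for the Fourier transform, hence for $I$. For $k\in C_c^\infty(X)$ we have $\int\hat h(sx)k(x)\,dx=\int h(y)\hat k(-sy)\,dy$, and integrating against $e^{2\pi is}|s|\,ds$ gives (b) for test functions.

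\smallskip\noindent\emph{Inversion.} Let $\omega(z,y_0)=1$. Substituting $t/s$ for $t$, and then $x=sy_0+tz$, we get
\[
\int_\R Ih(y_0+tz)\,dt=\iint\hat h(sy_0+tz)\,e^{2\pi is}\,ds\,dt=\int_{\R^2}\hat h(x)\,e^{2\pi i\,\omega(z,x)}\,dx=h(z),
\]
with all the integrals absolutely convergent. This is (c) for $s=1$. The general case follows on replacing $(z,y_0)$ by $(z/s,sy_0)$.

\smallskip\noindent\emph{Decay.} Write $x=r\theta$ with $|\theta|=1$, and put $\varphi(s)=\hat h(s\theta)$. A change of variable gives $|Ih(x)|\le r^{-2}\int|s\varphi(s)|\,ds$. On the other hand, two integrations by parts on each half-line give
\[
-4\pi^2Ih(x)=2\varphi(0)+\int_\R\bigl(2r\sgn(s)\,\varphi'(rs)+r^2|s|\,\varphi''(rs)\bigr)e^{2\pi is}\,ds,
\]
which is at most $2|\varphi(0)|+\int(2|\varphi'(s)|+|s\varphi''(s)|)\,ds$ in absolute value. Thus
\begin{equation}\label{eq-decay}
|Ih(x)|\le q(h)\,(1+|x|)^{-2}
\end{equation}
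for a continuous seminorm $q$ on $C_c^\infty(X)$. By (a), $I$ commutes with $\partial_\theta$ and anticommutes with $r\partial_r+1$. So every derivative of $e^tIh(e^t\theta)$ in $t$ and $\theta$ is bounded by $e^{-|t|}$ times a continuous seminorm of $h$. Hence $I$ maps $C_c^\infty(X)$ continuously into $\HC(X)$.

\smallskip\noindent\emph{Lines through the origin.} Let $s\to0$ in (c). The right side, $|s|^{-1}h(z/s)$, vanishes for small $s$ because $h$ has compact support. The left side tends to $\int_\R Ih(tz)\,dt$, by \eqref{eq-decay} and dominated convergence. So $Ih\in\HC_0(X)$.

\smallskip
Finally, apply Lemma~\ref{lem-extend} with target $E_+$, on which $\ell_s$ acts as $D_{1/s}$. It extends $I$ continuously to $\HC(X)$. Properties (a) and (b), and the inclusion of the range in the closed subspace $\HC_0(X)$, persist by density.
\end{proof}

\begin{thebibliography}{GGPS69}

\bibitem[Ber87]{Bernstein}
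J.~Bernstein, \emph{Second adjointness for representations of reductive $p$-adic groups}, unpublished manuscript, 1987.

\bibitem[BK15]{BK}
R.~Bezrukavnikov and D.~Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory \textbf{19} (2015), 299--332.

\bibitem[Cla11]{Clare}
P.~Clare, \emph{$C^*$-algebraic intertwiners for principal series: case of $\SL(2)$}, arXiv:1112.5019, 2011.

\bibitem[CH17]{CH}
T.~Crisp and N.~Higson, \emph{A second adjoint theorem for $\SL(2,\R)$}, Contemp. Math. \textbf{691}, Amer. Math. Soc., 2017, 73--101; arXiv:1603.08797.

\bibitem[GGPS69]{GGP}
I.~M. Gelfand, M.~I. Graev and I.~I. Pyatetskii-Shapiro, \emph{Representation theory and automorphic functions}, Saunders, 1969.

\bibitem[Hel99]{Helgason}
S.~Helgason, \emph{The Radon transform}, second edition, Birkh\"auser, 1999.

\bibitem[Mac98]{MacLane}
S.~Mac~Lane, \emph{Categories for the working mathematician}, second edition, Springer, 1998.

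\bibitem[Tr\`e67]{Treves}
F.~Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\bibitem[Wal88]{Wallach}
N.~R. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\bibitem[Wan15]{Wang}
J.~Wang, \emph{Radon inversion formulas over local fields}, arXiv:1503.04095, 2015.

\bibitem[YD19]{YomDin}
A.~Yom Din, \emph{Second adjointness for tempered admissible representations of a real group}, arXiv:1903.00582, 2019.

\end{thebibliography}

\end{document}
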